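\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\eps{\epsilon}
\def\supp{\operatorname{supp}}
\def\I{\mathrm{I}}
\def\II{\mathrm{II}}
\def\III{\mathrm{III}}

\title[Walls and the Kirwan map]{Which walls determine the cohomology ring of a symplectic reduction?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $M$ be a compact Hamiltonian space for a torus of dimension $d\ge2$. We show that the kernel of the Kirwan map is a sum of ideals, one for each positive-dimensional wall of the moment polytope. Each ideal consists of the classes supported on the far side of a hyperplane containing the wall. If $M$ is K\"ahler, or if $d\le 2$, the codimension-1 walls suffice. This sharpens a theorem of Goldin, which uses both sides of their translates through the point of reduction. The bound on $d$ is optimal: for every $d\geq 3$ we construct a manifold for which the codimension-1 walls do not suffice. For $d\ge4$ their translates need not suffice either, so Goldin's theorem does not hold for all symplectic manifolds.
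\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{se:intro}

Let a compact torus $G$ of dimension $d$ act effectively on a compact connected symplectic manifold $(M,\omega)$, with moment map
$$
\Phi:M\longrightarrow\g^*.
$$
For $\xi\in\g$, the critical set of $\Phi^\xi=\langle\Phi,\xi\rangle$ is the set $M^\xi$ of points fixed by $\xi$. If $X$ is a component of $M^\xi$ and $\xi\ne0$, we call $\Phi(X)$ a {\em wall}. It is a convex polytope whose affine span is parallel to $\h_X^\perp$, where $\h_X$ is the Lie algebra of the subgroup fixing $X$ pointwise. There are finitely many walls, and their union is the set of critical values of $\Phi$.

For a regular value $\mu$, let $M/\!/G(\mu)=\Phi^{-1}(\mu)/G$. Restriction to the level set defines the {\em Kirwan map}
$$
\kappa:H_G^*(M)\longrightarrow H^*(M/\!/G(\mu)).
$$
We use real coefficients; all our theorems are equivalent to their rational versions. The following two results, from \cite{Ki} and \cite{TW}, describe the cohomology of the reduction in terms of fixed point data.

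\begin{theorem}[Kirwan]\label{th:kirwan}
The map $\kappa$ is surjective, and the restriction $H_G^*(M)\to H_G^*(M^G)$ is injective.
\end{theorem}

Define $\supp\alpha\subset\g^*$ to be the set of points $\Phi(C)$, where $C$ is a component of $M^G$ with $\alpha|_C\neq0$.

\begin{theorem}[Tolman--Weitsman]\label{th:tw}
The kernel of $\kappa$ is the sum, over $\xi\in\g$, of the ideals
$$
K^\xi(\mu)=\{\alpha\in H_G^*(M)\mid \langle x-\mu,\xi\rangle>0\text{ for all }x\in\supp\alpha\}.
$$
\end{theorem}

To compute with this theorem one wants a short list of half-spaces. Its proof supplies one for each critical component of $\|\Phi-\mu\|^2$ (see also \cite{HL}), but their directions change with $\mu$. For generic coadjoint orbits the normals of the codimension-1 walls are enough \cite{Go1,GM}. Goldin \cite[Theorems 1.6 and 5.1]{Go2} stated the same for every $M$, and the result is still quoted in that generality \cite{BT}:
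\begin{itemize}
\item[(P)] $\ker\kappa$ is generated by the classes that vanish at all fixed points mapping strictly to one side of some hyperplane through $\mu$ {\em parallel} to a codimension-1 wall.
\end{itemize}

One may hope to use the walls themselves, and only one side of each. For an affine hyperplane $H$ not containing $\mu$, let $K(H)$ be the ideal of classes supported in the closed half-space bounded by $H$ that does not contain $\mu$. It lies in one of the two ideals which (P) attaches to the translate of $H$ through $\mu$. So the following statement implies (P):
\begin{itemize}
\item[(W)] $\ker\kappa=\sum_H K(H)$, where $H$ runs over the hyperplanes that are {\em spanned} by codimension-1 walls and do not contain $\mu$.
\end{itemize}

Our first theorem is a statement of this kind that holds for all $M$. Let $d\geq2$. Choose subspaces $\g_2\subset\dots\subset\g_d=\g$ with $\dim\g_i=i$, generic in the sense that
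$$
\dim(\h_X\cap\g_i)=\max(0,\,i-\dim\Phi(X))
$$
for every wall. For a wall of dimension $k\geq1$, let $H_X$ be the hyperplane containing $\Phi(X)$ with normal line $\h_X\cap\g_{k+1}$. These hyperplanes do not depend on $\mu$.

\begin{theorem}\label{th:flag}
If $\mu$ lies on none of the hyperplanes $H_X$, then
$$
\ker\kappa=\sum_{\dim\Phi(X)\geq1}K(H_X).
$$
\end{theorem}

Since $\ker\kappa$ is locally constant in $\mu$, this determines the kernel at every regular value. The use of a flag is suggested by reduction in stages, as in \cite{GK,Go2}. There is also a version with no choices, closer in form to (P).

\begin{theorem}\label{th:weights}
For every regular value $\mu$, $\ker\kappa$ is the sum of the ideals $K^\eta(\mu)$ for which the hyperplane $\eta^\perp$ is spanned by isotropy weights. The weights may be taken at different fixed points.
\end{theorem}

In two cases, walls of codimension 1 are all that is needed.

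\begin{theorem}\label{th:walls}
Statement {\rm(W)} holds at every regular value if $d\le2$, or if $\omega$ is a K\"ahler form for a $G$-invariant complex structure.
\end{theorem}

It is natural to ask whether (W) always holds. It does not, and the bound on $d$ above is the best possible.

\begin{theorem}\label{th:counter}
For every $d\geq3$ there is a compact Hamiltonian $T^d$-manifold of dimension $2d+4$ with a regular value at which {\rm(W)} fails. For every $d\geq4$ there is one for which {\rm(P)} fails. In both cases the failure occurs in $H^2_G(M)$.
\end{theorem}

We do not know whether (P) always holds when $d=3$.

The proof of (P) in \cite{Go2} needs, for each relevant fixed component, a Morse--Thom class whose support is separated from $\mu$ by a hyperplane parallel to a wall. Such classes exist on K\"ahler manifolds, and in Section~\ref{se:cones} we follow Goldin's strategy. By Theorem~\ref{th:counter} they need not exist in general. It was already noted in \cite{GHJ} that flow-outs in a non-K\"ahler manifold may have non-convex image. Our examples do not affect the results of \cite{Go2} on the equivariant Kirwan map, or the applications to coadjoint orbits.

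Theorems~\ref{th:flag}--\ref{th:walls} are proved in Sections~\ref{se:walls} and~\ref{se:cones}. In Section~\ref{se:example} we deduce Theorem~\ref{th:counter} from the fixed point data of a 10-dimensional manifold, which we construct in Section~\ref{se:construction}.

\section{Equivariant Morse theory}\label{se:morse}

We recall the standard consequence of the Atiyah--Bott lemma \cite{AB,Ki,TW}. Let $f$ be an invariant Morse--Bott function on $M$. Assume that each critical component $X$ is fixed by a subtorus which fixes no nonzero vector of the negative normal bundle of $X$. Then the equivariant Euler class $e_X^-$ of this bundle is not a zero divisor. The functions $\Phi^\xi$ satisfy this assumption.

\begin{lemma}\label{le:morse}
Let $X$ be a critical component of $f$.
\begin{enumerate}
\item If $\alpha\in H_G^*(M)$ vanishes on all critical components below the level $f(X)$, then $\alpha|_X$ is a multiple of $e_X^-$.
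\item Every multiple of $e_X^-$ extends to a class on $M$ that vanishes on all critical components $X'\neq X$ with $f(X')\le f(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M^-$ and $M^+$ be the sublevel sets just below and above a critical level. By the Thom isomorphism, $H_G^*(M^+,M^-)$ restricts isomorphically to $\bigoplus e_X^-H_G^*(X)$, summed over the components at that level. Hence
$$
0\to \bigoplus e_X^-H_G^*(X)\to H_G^*(M^+)\to H_G^*(M^-)\to0
$$
is exact. Both claims follow by induction on the level.
\end{proof}

By Theorem~\ref{th:kirwan} applied to a component $X$ of $M^\xi$, a class vanishes on $X$ if and only if it vanishes on $X^G$.

Let $\lambda$ be a nonzero linear functional on $H_G^*(M)$, and define
\begin{equation}\label{eq:v}
v(\xi)=\max_{\lambda(\alpha)\neq0}\ \min_{x\in\supp\alpha}\langle x,\xi\rangle .
\end{equation}
Only finitely many supports occur, so $v$ is Lipschitz and piecewise linear. Note that $\lambda$ vanishes on $K^\xi(\mu)$ exactly when $v(\xi)\le\langle\mu,\xi\rangle$.

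\begin{lemma}\label{le:minorant}
For each $\xi\neq0$ there is a component $X$ of $M^\xi$ such that $v(\xi)=\Phi^\xi(X)$, and $v(\xi+\zeta)\geq\Phi^{\xi+\zeta}(X)$ for all small $\zeta\in\h_X$.
\end{lemma}

\begin{proof}
Let $\alpha$ attain the maximum in (\ref{eq:v}), and put $c=v(\xi)$. By Lemma~\ref{le:morse} we may write $\alpha=\alpha'+\sum\alpha_X$, summed over the components $X$ of $M^\xi$ at level $c$. Here $\alpha'$ vanishes on all components at level at most $c$, and $\alpha_X$ vanishes on all of them except $X$. By maximality $\lambda(\alpha')=0$, so $\lambda(\alpha_X)\ne0$ for some $X$. Every $x\in\supp\alpha_X$ either lies in $\Phi(X)$ or has $\langle x,\xi\rangle>c$. Using $\alpha_X$ in (\ref{eq:v}) at $\xi+\zeta$ gives the inequality.
\end{proof}

\section{The walls of the moment polytope}\label{se:walls}

\begin{proof}[Proof of Theorem~\ref{th:flag}]
Translate so that $\mu=0$. By Theorem~\ref{th:tw}, each $K(H_X)$ lies in $\ker\kappa$. Let $\lambda\neq0$ vanish on all $K(H_X)$. We must show that it vanishes on $\ker\kappa$, that is, that $v\le0$. The hypothesis on $\lambda$ says that
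\begin{equation}\label{eq:hyp}
\text{if $\xi$ is normal to $H_X$ and $\Phi^\xi(X)>0$, then $v(\xi)<\Phi^\xi(X)$.}
\end{equation}
We show that $v\le0$ on $\g_i$ by induction on $i$.

Let $\xi\in\g_2$ have $v(\xi)>0$, and take $X$ from Lemma~\ref{le:minorant}. By genericity $\dim\Phi(X)\le1$, and (\ref{eq:hyp}) excludes equality. So $X$ is fixed by $G$, and $\zeta\mapsto\Phi^\zeta(X)$ is a local linear minorant of $v$ touching it at $\xi$. Thus $v^+=\max(v,0)$ has a touching local linear minorant at every point of $\g_2$; where $v\le0$ we use the zero function. Being continuous and piecewise linear, $v^+$ is convex on $\g_2$.

Hence, if such a $\xi$ exists, then $v^+(\zeta)\geq\Phi^\zeta(X)$ for all $\zeta\in\g_2$. The weights at $X$ span $\g^*$, so the normals in $\g_2$ of the one-dimensional walls through $\Phi(X)$ span $\g_2$. One of these normals $\zeta$ has $\Phi^\zeta(X)>0$, which contradicts (\ref{eq:hyp}). So $v\le0$ on $\g_2$.

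Now suppose the claim is known for $\g_i$. A small change of $\mu$ does not change the ideals $K(H_X)$, so $v(\xi)\le\langle\mu',\xi\rangle$ on $\g_i$ for all small $\mu'$. Therefore $v(\xi)\le-\delta|\xi|$ on $\g_i$ for some $\delta>0$. Suppose that $v(\xi_0)>0$ with $\xi_0\in\g_{i+1}$. Since $v$ is Lipschitz, it attains its maximum over $\xi_0+\g_i$ on a compact set. Let $\xi$ be an extreme point of the convex hull of this set, and take $X$ from Lemma~\ref{le:minorant}.

If $\zeta\in\h_X\cap\g_i$ is small, then $v(\xi\pm\zeta)\geq v(\xi)\pm\Phi^\zeta(X)$. Both $\xi\pm\zeta$ are then maximum points, so $\zeta=0$. Thus $\h_X\cap\g_i=0$, while $0\neq\xi\in\h_X\cap\g_{i+1}$. It follows that $\dim\Phi(X)=i$ and that $\xi$ is normal to $H_X$. But $\Phi^\xi(X)=v(\xi)>0$, contradicting (\ref{eq:hyp}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:walls} for $d\le2$]
For $d=1$ this is Theorem~\ref{th:tw}. For $d=2$ it is the base case above, which used only hyperplanes missing $\mu$ and did not move $\mu$.
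\end{proof}

\section{Classes supported in a cone}\label{se:cones}

A small perturbation of $\xi$ can only enlarge $K^\xi(\mu)$. So in Theorem~\ref{th:tw} it is enough to consider $\xi$ which generate a circle and have $M^\xi=M^G$. Fix such a $\xi$, and let $C$ be a component of $M^G$. Let $\sigma\subset\g$ be a closed polyhedral cone that contains $\xi$ and contains no line. We say that $\sigma$ is {\em adapted} to $C$ if every multiple of $e_C^-$ extends to a class $\tau$ such that
\begin{enumerate}
\item $\tau|_{C'}=0$ whenever $C'\neq C$ and $\Phi^\xi(C')\le\Phi^\xi(C)$;
\item $\langle x-\Phi(C),\eta\rangle\geq0$ for all $x\in\supp\tau$ and $\eta\in\sigma$.
\end{enumerate}

\begin{lemma}\label{le:adapted}
Suppose each $C$ has an adapted cone $\sigma_C$. Then $K^\xi(\mu)$ lies in the sum of the ideals $K(\Phi(C)+\eta^\perp)$, where $\eta$ generates an extreme ray of $\sigma_C$ and $\langle\Phi(C)-\mu,\eta\rangle>0$.
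\end{lemma}

\begin{proof}
Work upward through the fixed components, using Lemma~\ref{le:morse}(1). This writes any element of $K^\xi(\mu)$ as a sum of classes $\tau$ attached to components with $\langle\Phi(C)-\mu,\xi\rangle>0$. The same inequality then holds for some extreme ray $\eta$ of $\sigma_C$, and $\tau\in K(\Phi(C)+\eta^\perp)$ by (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weights}]
The nonzero isotropy weights at all fixed points cut $\g$ into chambers. Let $\sigma$ be the closed chamber containing $\xi$, with extreme rays $\eta_1,\dots,\eta_n$. Each $\eta_i^\perp$ is spanned by weights, so it suffices to show that $\sigma$ is adapted to every $C$. Put
$$
f=-\sum_{i=1}^n\exp\big(-N\langle\Phi-\Phi(C),\eta_i\rangle\big).
$$
At each point $df=d\Phi^\zeta$ for some $\zeta$ in the interior of $\sigma$. So the critical set of $f$ is $M^G$. There $d\Phi=0$, so the Hessian of $f$ is that of $\Phi^\zeta$. Thus $f$ is Morse--Bott, with the same negative normal bundles as $\Phi^\xi$. For large $N$, we have $f(C')<f(C)$ whenever $\langle\Phi(C')-\Phi(C),\eta_i\rangle<0$ for some $i$. Any other $C'$ with $\Phi^\xi(C')\le\Phi^\xi(C)$ has $\Phi(C')=\Phi(C)$. Lemma~\ref{le:morse}(2), applied to $f$, gives the required classes.
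\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:walls} in the K\"ahler case]
Let $\sigma_C$ be the closed chamber containing $\xi$ for the weights at $C$ alone. An extreme ray $\eta$ annihilates $d-1$ independent weights at $C$, so $\Phi(C)+\eta^\perp$ is spanned by a codimension-1 wall. It suffices to show that $\sigma_C$ is adapted to $C$.

Let $W$ be the set of points that converge to $C$ under the downward gradient flow of $\Phi^\xi$. In holomorphic coordinates that linearize the action near a point of $C$, it is the sum of the weight spaces on which $\xi\geq0$. This description is the same for every $\eta$ in the interior of $\sigma_C$. The gradient flows commute, so each point of $W$ also flows down to $C$ under $\Phi^\eta$. Hence $\Phi^\eta\geq\Phi^\eta(C)$ on $\overline W$ for all $\eta\in\sigma_C$.

By the analytic Bia\l ynicki-Birula theorem \cite{CS,Fu}, $\overline W$ is an analytic subvariety and the limit map $W\to C$ extends meromorphically to it. So the closure $\Gamma\subset M\times C$ of the graph of this map has an equivariant fundamental class. For $\beta\in H_G^*(C)$, let $\tau$ be the push-forward to $M$ of $[\Gamma]\cdot\beta$. It vanishes on fixed components disjoint from $\overline W$. Below a level of $\Phi^\xi$ slightly above $\Phi^\xi(C)$, the set $\overline W$ equals $W$, a disc bundle over $C$. So $\tau|_C=\beta e_C^-$, and (1) and (2) hold.
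\end{proof}

\section{An example in which the walls do not suffice}\label{se:example}

Let $G=T^3$, with weight lattice $\Z^3\subset\R^3=\g^*$. We orient weights to point along the edges leaving the image of a fixed point. The matrix
$$
g=\begin{pmatrix}3&-21&-1\\34&-4&-13\\1&-54&0\end{pmatrix}
$$
acts on $\g^*$. Its characteristic polynomial is $t^3+t^2+t+1$, so $g^4=1$. Indices $j$ are read modulo 4. Consider three points, each with five weights:
\begin{equation}\label{eq:data}
\begin{array}{l|l}
p=(-31,1,-85)&(1,0,0),\ (0,0,1),\ (-54,-1,0),\\
&(53,1,0),\ (54,1,-1)\\ \hline
q=(-30,1,-85)&(0,1,0),\ (-1,0,0),\ (1,-1,0),\\
&(2,0,1),\ (55,1,-1)\\ \hline
r=(-30,34,-85)&(1,13,0),\ (0,-1,0),\ (-1,-12,0),\\
&(2,21,1),\ (55,719,-1)
\end{array}
\end{equation}
Note that $gp=r+(1,13,0)$ and $g(0,0,1)=-(1,13,0)$.

\begin{proposition}\label{pr:exist}
There are a ball $\mathcal B$ about $0\in\g^*$ and a smooth family of compact connected 10-dimensional Hamiltonian $G$-manifolds $M_\eps$, for small $\eps>0$, with the following properties.
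\begin{itemize}
\item[(a)] The fixed points over $\mathcal B$ are twelve points $p_j,q_j,r_j$. Their images are $\eps g^jp$, $\eps g^jq$, $\eps g^jr$, and their weights are $g^j$ times those in {\rm(\ref{eq:data})}. Consecutive points of the cycle $p_0,q_0,r_0,p_1,\dots,r_3$ are joined by invariant 2-spheres.
\item[(b)] The plane spanned by a codimension-1 wall either misses $\mathcal B$, or passes through the image of one of these points and is parallel to two of its weights.
\item[(c)] Zero is a regular value. The level sets $\Phi^{-1}(0)$ are identified with $G\times S^2\times S^2$, smoothly in $\eps$, so that the pull-back of the symplectic form is independent of $\eps$.
\end{itemize}
\end{proposition}

We prove this in Section~\ref{se:construction}.

\begin{proof}[Proof of Theorem~\ref{th:counter} for {\rm(W)} and $d=3$]
Let $M=M_\eps$ and $\mu=0$. A class $\alpha\in H^2_G(M)$ restricts at each fixed point to an element of $\g^*$. Let $e_j(\alpha)$ be the second coordinate of $g^{-j}(\alpha|_{p_j})$, and put
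$$
\lambda=e_0+e_1+e_2+e_3 .
$$
The derivative in $\eps$ of the equivariant symplectic class of $M_\eps$ lies in $\ker\kappa$ by (c). It restricts to $g^jp$ at $p_j$, so $\lambda$ takes the value $4$ on it. We show that $\lambda(\alpha)=0$ whenever $\alpha\in K(H)$ has degree 2 and $H$ is spanned by a codimension-1 wall.

If $H$ misses $\mathcal B$, then $\alpha$ vanishes at every $p_j$. For the other planes we use the following vectors:
$$
\begin{array}{c|c|c|c}
j&g^ju&g^jw&g^jw'\\ \hline
0&(1,0,1)&(1,-1,0)&(-1,-12,0)\\
1&(2,21,1)&(24,38,55)&(249,14,647)\\
2&(-436,-29,-1132)&(-781,-51,-2028)&(-194,-1,-507)\\
3&(433,8,1130)&(756,14,1973)&(-54,-1,-140)
\end{array}
$$
They are weights at $r_{j-1}$, $q_j$ and $r_j$, respectively. The weights at each of the twelve points are pairwise independent, so each is tangent to an invariant 2-sphere. The values of $\alpha$ at the two poles differ by a multiple of the weight. No vector in this table has its negative listed in (\ref{eq:data}), so for these vectors the other pole lies outside $\Phi^{-1}(\mathcal B)$.

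Write $H=\{\xi=\eps c\}$ with $c>0$. If $\xi$ is negative on a vector in the table and $\eps$ is small, then $\alpha$ vanishes at the far pole. Its value at the near pole is then a multiple of that vector. This gives two rules.
\begin{itemize}
\item[(i)] If $\xi(g^ju)<0$, or if $\xi(g^{j-1}r)<c$, then $e_j(\alpha)=0$.
\item[(ii)] If $\xi(g^jw)<0$ and $\xi(g^jw')<0$, then $e_j(\alpha)+e_{j+1}(\alpha)=0$.
\end{itemize}
To see this, take $j=0$. The spheres from $p_0$ to $q_0$ and to $r_{-1}$ have weights $(1,0,0)$ and $(0,0,1)$. So $e_0(\alpha)$ is also the second coordinate of $\alpha|_{q_0}$ and of $\alpha|_{r_{-1}}$, which proves (i). In (ii), write $\alpha|_{q_0}=yw$ and $\alpha|_{r_0}=y'w'$. These differ by a multiple of $(0,1,0)$, so $y'=-y$. Then $e_0(\alpha)=-y$, while $e_1(\alpha)$ is the second coordinate of $y'g^{-1}w'$, which is $y$.

Pairs of weights in (\ref{eq:data}) span sixteen distinct planes. Eleven of them are listed below, with a point they contain after scaling by $\eps^{-1}$.
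$$
\begin{array}{c|c|r|rrrr}
&\xi&c&\xi(u)&\xi(g^3u)&\xi(gw)&\xi(gw')\\ \hline
p&(0,0,-1)&85&-1&-1130&-55&-647\\
p&(0,-1,-1)&84&-1&-1138&-93&-661\\
q&(1,0,-2)&140&-1&-1827&-86&-1045\\
q&(1,1,-2)&141&-1&-1819&-48&-1031\\
q&(-1,0,-55)&4705&-56&-62583&-3049&-35834\\
q&(-1,-1,-56)&4789&-57&-63721&-3142&-36495\\
q&(1,-57,-2)&83&-1&-2283&-2252&-1843\\
r&(-12,1,3)&139&-9&-1798&-85&-1033\\
r&(-13,1,4)&84&-9&-1101&-54&-635\\
r&(12,-1,-59)&4621&-47&-61482&-2995&-35199\\
r&(-740,57,283)&83&-457&-174&-29&-361
\end{array}
$$
In each row the rules give $e_0=e_3=e_1+e_2=0$ on $\alpha$. Two further planes pass through $p$.
\begin{itemize}
\item For $\xi=(0,1,0)$ and $c=1$, the values on $w,w',g^2w,g^2w'$ are $-1,-12,-51,-1$. So $e_0+e_1=e_2+e_3=0$.
\item For $\xi=(-1,53,-1)$ and $c=169$, the values on $w,w',g^3u$ are $-54,-635,-1139$. The value on $gr=(-719,-51,-1866)$ is $-118<c$. So $e_0+e_1=e_3=e_2=0$.
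\end{itemize}
The last three planes have normals $(-1,54,0)$ and $(-1,53,0)$ at $p$, and $(13,-1,-5)$ at $r$. They are the images under $g^{\pm1}$ of the planes with normals $(0,0,-1)$, $(-13,1,4)$ and $(0,1,0)$. The rules and $\lambda$ are unchanged by $j\mapsto j+1$, so all planes allowed by (b) are covered. Hence (W) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter} for {\rm(P)} and $d=4$]
Keep $M$ and $\lambda$. None of the planes $H$ contains $0$. A small perturbation of $(\omega,\Phi)$ by a closed equivariant 2-form therefore can only shrink the ideals $K(H)$, and it leaves $\ker\kappa$ unchanged. After perturbing and rescaling, there is an equivariant prequantum circle bundle $P\to M$, with connection form $\theta$.

Let $\widehat M$ be the symplectic cut of $(P\times\R_{>0},d(t\theta))$ to $\delta\le t\le R$, where $\delta<1<R$. It is an $S^2$-bundle over $M$, on which $\widehat G=G\times S^1$ acts with moment map $(t\Phi,t)$. We reduce at the regular value $(0,1)$. The Kirwan map is $\kappa\circ\rho$, where
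$$
\rho:H^*_{\widehat G}(\widehat M)\longrightarrow H^*_{\widehat G}(P\times\{1\})=H_G^*(M)
$$
is restriction. Pull-back from $M$ is a right inverse of $\rho$. So $\lambda\circ\rho$ is nonzero on the kernel of the Kirwan map.

Each component $C$ of $M^G$ gives two fixed components of $\widehat M$, at $t=\delta$ and $t=R$. If a class $\beta$ vanishes on either one, then $\rho(\beta)|_C=0$, by homotopy in $t$. The codimension-1 walls of $\widehat M$ are the two ends and the truncated cones over the codimension-1 walls of $M$. Let $\beta$ be as in (P). If its hyperplane is $t=1$, then $\rho(\beta)=0$. Otherwise the hyperplane comes from a plane $H=\{\xi=c\}$ with $c>0$, and its two sides are
$$
t(\Phi^\xi-c)>-c\qquad\text{and}\qquad t(\Phi^\xi-c)<-c .
$$
For small $\delta$, the first side contains all fixed points at $t=\delta$, so vanishing there gives $\rho(\beta)=0$. For large $R$, the second contains the copy at $t=R$ of every $C$ with $\Phi^\xi(C)<c$, so vanishing there gives $\rho(\beta)\in K(H)$. Thus $\rho$ maps the ideal in (P) into $\sum K(H)$, on whose degree 2 part $\lambda$ vanishes.
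\end{proof}

To raise $d$ by one in either statement, take the product with $S^2$, rotated by a new circle, and reduce at the equator. Restriction to the equator maps the new kernel onto the old one. It maps the new ideal in (W) or (P) into the old one. This completes the deduction of Theorem~\ref{th:counter}.

\section{Construction of the example}\label{se:construction}

We use symplectic cuts \cite{Le}. If an invariant function $F$ generates a free circle action near $F^{-1}(0)$, then {\em cutting by $F$} means deleting $\{F<0\}$ and collapsing the circle orbits in $F^{-1}(0)$. The result is a Hamiltonian $G$-manifold. If the action is only locally free, it is an orbifold.

As in Tolman's non-K\"ahler example \cite{To}, our manifold is assembled from toric pieces. Each of four divisors is cut out partly on top of the preceding one, in a cyclic order that recalls Hironaka's non-projective threefold.

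\subsection*{The toric pieces}
Let $x$ range over a bounded open ball $U\subset\g^*$ about $0$, and let $0\le\eps\le1$. Throughout we exclude $(x,\eps)=(0,0)$. Put
$$
h_0=x_3+85\eps,\qquad a_0=x_2-\eps,\qquad b_0=x_1-2x_3-140\eps,
$$
and define $h_j,a_j,b_j$ by substituting $g^{-j}x$ for $x$. In particular,
\begin{gather*}
h_{-1}=x_1-54x_2+85\eps,\qquad a_1=13x_1-x_2-5x_3-\eps,\\
b_{-1}=x_1+87x_2-x_3-140\eps .
\end{gather*}
Fix a constant $L$ larger than $\sum_j(|h_j|+|a_j|+|b_j|)$ on $U\times[0,1]$.

Let $Y=S^2\times S^2$ be the toric manifold of a square of side $100L$. Let $s_0,\dots,s_3$ be the distances to the four sides, in cyclic order, regarded as functions on $Y$. Then $s_{j-1}$ and $s_{j+1}$ are opposite height functions on one sphere factor. Let $m_j$ be a third height function on that factor, with minimum $0$ at a point of the equator.

On $G\times U\times Y\subset T^*G\times Y$, with moment map $x$, each of the following functions generates a circle action commuting with $G$:
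\begin{align*}
D_j&=s_j+h_j, & F_j^{\I}&=s_{j-1}+58s_j-a_j-b_j,\\
E_j&=m_j+56s_j-b_j+a_{j+1}, & F_j^{\II}&=m_j+57s_j-b_j,\\
&& F_j^{\III}&=s_{j+1}+s_j-a_{j+1}.
\end{align*}
Those with index $j$ are positive outside the tube $\{s_j<L\}$. Within it, all but $D_j$ are positive outside one of three disjoint regions, $\{s_{j-1}<L\}$, $\{m_j<L\}$ and $\{s_{j+1}<L\}$.

Consider three lists of five commuting functions $f_1,\dots,f_5$:
\begin{equation}\label{eq:charts}
\begin{aligned}
p:&\quad D_{-1},\ D_0,\ F^{\III}_{-1},\ s_{-1},\ s_0;\\
q:&\quad s_{-1},\ F_0^{\I},\ F^{\III}_{-1},\ D_0,\ s_0;\\
r:&\quad m_0,\ E_0,\ F_0^{\II},\ D_0,\ s_0 .
\end{aligned}
\end{equation}
Let $z$ be $p$, $q$ or $r$, with weights $w_1,\dots,w_5$ in the order of (\ref{eq:data}). Substitution gives the identity
\begin{equation}\label{eq:identity}
x=\eps z+\sum_i f_iw_i .
\end{equation}
So each list is an integral affine coordinate system for a $T^5$-action. Cutting by functions from one list thus gives a smooth manifold, locally isomorphic to $\C^5$ with weights $w_i$ and with $0$ mapping to $\eps z$. The same holds with all indices shifted by $j$ and $g^j$ applied to the data.

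\subsection*{Where the cuts are made}
Put $\ell_j=57a_j-b_j$, $\ell'_j=b_j-57a_{j+1}$ and $\nu=\delta\,|(x,\eps)|$, where $\delta>0$ is small. We cut by all $D_j$ and $E_j$ everywhere, and we cut by
\begin{equation}\label{eq:stages}
\begin{aligned}
F_j^{\I}&\quad\text{where }\ell_j\le\nu,\\
F_j^{\II}&\quad\text{where }\ell_j\geq2\nu\text{ and }\ell'_j\le\nu,\\
F_j^{\III}&\quad\text{where }\ell'_j\geq2\nu .
\end{aligned}
\end{equation}
We must join these cuts across the {\em first slab} $\nu\le\ell_j\le2\nu$ and the {\em second slab} $\nu\le\ell'_j\le2\nu$. We treat $j=0$; the other indices are the same. Put
$$
A=a_0-s_0,\quad B=b_0-57s_0,\quad B'=a_1-s_0,\quad A'=B-B'.
$$
Then $57A=\ell_0+B$ and $A'=\ell_0'+56B'$. Also
\begin{equation}\label{eq:layers}
\begin{aligned}
F^{\III}_{-1}&=s_{-1}-A,& F_0^{\I}&=F^{\III}_{-1}-B,& F_0^{\II}&=m_0-B,\\
E_0&=m_0-A',& F_0^{\II}&=E_0-B',& F_0^{\III}&=s_1-B'.
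\end{aligned}
\end{equation}

After the cuts by $D_j$ we have $s_j\geq\max(0,-h_j)$. Solving the resulting linear inequalities, we find that points with $\ell_0=0$ and $B\geq0$, and points with $\ell'_0=0$ and $B'\geq0$, lie respectively over
\begin{align*}
Q&=\eps q+\operatorname{cone}\{(2,0,1),(55,1,-1)\},\\
Q'&=\eps r+\operatorname{cone}\{(2,21,1),(55,719,-1)\}.
\end{align*}
Points with $\ell_0\le0$ and $F_0^{\I}\le0$ lie over $Q+\R_{\geq0}w$. Points with $F^{\III}_{-1}\le0$ lie over
$$
S=\eps p+\operatorname{cone}\{(1,0,0),(0,0,1),(53,1,0),(54,1,-1)\}.
$$
The set $S$ contains $Q$, and it contains
$$
g^{-1}Q'=\eps\big(p+(0,0,1)\big)+\operatorname{cone}\{(1,0,1),(53,1,83)\}.
$$
The following functions are positive on the sets indicated. We list the value at the apex, then the values on the generators.
\begin{equation}\label{eq:ineq}
\begin{array}{c|c|l}
Q+\R_{\geq0}w&h_{-1}&\eps;\ 2,\ 1,\ 55\\
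Q&a_1-b_0&33\eps;\ 21,\ 662\\
Q'&h_1&\eps;\ 1,\ 83\\
Q'&\ell_0&1881\eps;\ 1197,\ 40926\\
S&2\ell_0+3\ell'_{-1}&5\eps;\ 1,\ 1,\ 257,\ 257
\end{array}
\end{equation}
These sets are closed cones in $(x,\eps)$, so the strict inequalities persist on conical neighborhoods. For small $\delta$ we obtain four facts.
\begin{enumerate}
\item Where $\ell_0\le2\nu$, either $F^{\III}_{-1}$ is positive or we cut by it.
\item Where we cut by $F_0^{\I}$, it has no common zero with $D_{-1}$.
\item At points of the first slab with $B\geq0$ we have $A>0$, $h_{-1}>0$, $A'<0$, $\ell'_0<0$ and $\ell'_{-1}>2\nu$.
\item At points of the second slab with $B'\geq0$ we have $A'>0$, $h_1>0$, $\ell_0>2\nu$ and $\ell_1>2\nu$.
\end{enumerate}

\subsection*{Crossing the slabs}
Consider the first slab. By (1) and (\ref{eq:layers}), both $F_0^{\I}$ and $F_0^{\II}$ are positive where $B<0$. So we need only work near points with $B\geq0$. There, by (3), the only other cuts that affect the region $\{s_0<L,\ s_1>2L\}$ are those by $D_0$ and by $s_{-1}-A$. Make these first. The reduced spaces for the moment map $(x,s_0)$ are then open subsets of the spheres $\Sigma_A$ obtained by cutting a factor of $Y$ by $s_{-1}-A$.

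In $\Sigma_A$, the discs $\{s_{-1}-A\le L\}$ and $\{m_0\le L\}$ are symplectically embedded copies of one standard disc. Both lie in the connected open surface $\{s_1>2L\}$. Any two such embeddings differ by a compactly supported Hamiltonian isotopy. Since $A$ ranges over an interval, we can choose the isotopy, with Hamiltonian $k_\tau$, to depend smoothly on $A$. Its time-one map carries $s_{-1}-A$ to $m_0$ on these discs.

Let $\beta$ be a smooth function of $\ell_0/\nu$ with values in $[0,1]$, equal to $0$ near $1$ and to $1$ near $2$. Pull back $\beta k_{\beta\tau}$ to the cut space, and let $\psi$ be its time-one map. This symplectomorphism commutes with $G$, preserves $x$ and $s_0$, and induces the time-$\beta$ map of the isotopy on $\Sigma_A$. Hence
$$
F=F_0^{\I}\circ\psi^{-1}=(s_{-1}-A)\circ\psi^{-1}-B
$$
generates a circle action. It is positive where $B<0$. Near $\{F\le0\}$ it equals $F_0^{\I}$ where $\beta=0$, and $F_0^{\II}$ where $\beta=1$. We cut by $F$ over the first slab.

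The second slab is treated in the same way, using (4) and the second line of (\ref{eq:layers}). We first cut by $D_0$ and $E_0=m_0-A'$. We then move the disc $\{m_0-A'\le L\}$ to $\{s_1\le L\}$ inside $\{s_{-1}>2L\}$. This joins the cut by $F_0^{\II}$ to the cut by $F_0^{\III}$.

By the choice of supports, moves with different indices can meet only in a corner $\{s_{j-1}<L,\ s_j<L\}$. The moves concerned are the first with index $j$ and the second with index $j-1$. By (3) and (4) these occur over disjoint sets of $x$, as do the two moves with the same index. So the cuts fit together, and we call the result $N_\eps$.

Away from the moves, (2) shows that the cutting functions and height functions vanishing at any one point may be taken from a single list (\ref{eq:charts}), up to a shift of indices. During a move the same is true after applying $\psi$. Thus $N_\eps$ is a smooth Hamiltonian $G$-manifold. It depends smoothly on $\eps$, and its moment map is proper over $U$, or over $U\setminus\{0\}$ when $\eps=0$.

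By (\ref{eq:identity}), for $\eps>0$ the fixed points and weights of $N_\eps$ are those in Proposition~\ref{pr:exist}(a), and its codimension-1 walls are of the second kind in (b). The spheres in (a) are loci where four functions of a list vanish. The one from $p_0$ to $q_0$ is
$$
\{s_{-1}=F^{\III}_{-1}=D_0=s_0=0\}.
$$
Along it $\ell'_{-1}\geq\eps$ and $B\le0$, with $B=0$ only at $q_0$, so for small $\delta$ no move affects it. The spheres from $q_0$ to $r_0$ and from $r_0$ to $p_1$ lie in $\{D_0=s_0=0\}$, over $B=0$ and $B'=0$ respectively. They cross the slabs along the centers of the moving discs.

Finally, at $x=0$ we have $h_j=85\eps$, $a_j=-\eps$ and $b_j=-140\eps$. All the cutting functions are positive there, which gives (c).

\subsection*{Compactification}
It remains to close up $N_\eps$ without creating walls whose planes pass near $0$. We make finitely many further cuts of $N_0$, all away from $x=0$. Each extends smoothly to small $\eps$.

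First cut along the six facets of a box in $U$ about $0$, at generic levels. This gives an orbifold $P/T$, where $T$ is a compact abelian group acting locally freely on a manifold $P$. Its orbifold points form a compact set over the boundary of the box.

We remove them by weighted blow-ups, following the method of Niederkr\"uger and Pasquotto \cite{NP}. Take a point with isotropy group of maximal order, and an element $\gamma\neq1$ of this group. Let $Z$ be the component of $P^\gamma/T$ through the point. Its normal bundle splits into eigenbundles of $\gamma$, with eigenvalues $e^{2\pi i\theta_k}$, $0<\theta_k<1$. Rotating these with speeds $\theta_k$ defines a Hamiltonian circle action on a neighborhood of $Z$ in the orbifold, commuting with $G$. Cut at a small positive level.

The result is again such a quotient, now by $(T\times\R)/\langle(\gamma^{-1},1)\rangle$. Above a point of $Z$ with isotropy of order $n$, a point of the new divisor with nonzero $k$-th coordinate has isotropy of order at most $\theta_kn<n$. Each component of the locus of maximal order lies in $Z$ or is disjoint from it. So either the number of these components or the maximal order drops. After finitely many steps we obtain manifolds $M_\eps$, compact for $\eps>0$.

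We now choose the levels of these cuts. Consider one of them, a cut by $F-y$ with $y\in\R$, at $\eps=0$. Let $\Phi(X)$ be a codimension-1 wall of the result, with integral normal $\eta$. If $X$ meets $\{F>y\}$, the wall spans the same plane as an earlier wall. Otherwise $X$ lies in the new divisor, and $\eta$ acts on the normal line of the divisor with a rational weight $n\neq0$. Then $\Phi^\eta-nF$ is critical at the points above $X$, and
$$
\Phi^\eta(X)=ny+(\text{a critical value of }\Phi^\eta-nF).
$$
There are countably many pairs $(\eta,n)$, each with countably many critical values. So for generic $y$, no new plane passes through $0$.

The new planes of $M_\eps$ are finite in number. They come from compact fixed sets in the new divisors, so they vary continuously with $\eps\geq0$. Choose a ball $\mathcal B$ about $0$ that misses them for all small $\eps$, and over which none of these last cuts is made. Then $M_\eps$ agrees with $N_\eps$ over $\mathcal B$, and for small $\eps$ the twelve fixed points lie over $\mathcal B$. This proves Proposition~\ref{pr:exist}, and with it Theorem~\ref{th:counter}. \qed

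\end{document}
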